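\documentclass{amsart}
\usepackage{fullpage, amssymb}

\title{On Gaps between Lengths of Rainbow Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05C38}
\keywords{Complete graph, coloring, rainbow cycle, spectrum, pancyclicity}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Problem}
\newtheorem*{conjecture*}{Conjecture}
\DeclareMathOperator{\col}{col}

\begin{document}

\begin{abstract}
Ball, Pultr, and Vojt\v{e}chovsk\'y asked which lengths the rainbow cycles of an edge-colored complete graph can have. We prove that one long rainbow cycle forces every shorter length approximately: if there is a rainbow cycle of length at least $n$, then there is one of length between $n$ and $n+O(n/(\log n)^{1/22})$. No parity condition is needed. In the other direction, we color $K_m$ so that an arbitrary prescribed subset of the $m/(64\log_2 m)$ lengths just below $m$ is missing and every other length occurs. The largest possible gap below a rainbow $m$-cycle is therefore $m/(\log m)^{\Theta(1)}$. We close with some open problems.
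\end{abstract}
\maketitle

\section{Introduction}

A cycle in an edge-colored graph is rainbow if its edges all have different colors. Much of the work on such cycles asks how many colors force one of a given length. The model example is the conjecture of Erd\H os, Simonovits, and S\'os \cite{ESS}, proved by Montellano-Ballesteros and Neumann-Lara \cite{MN}.

Ball, Pultr, and Vojt\v{e}chovsk\'y \cite{BPV} raised a question of another kind. They assumed only that the graph is complete, and asked which sets can occur as the set of lengths of rainbow cycles. They showed that the missing lengths are closed under $(a,b)\mapsto a+b-2$. Alexeev \cite{A} found further restrictions: if an odd length $n$ is missing, then so is every length from $2n^2$ on. He also exhibited a coloring that misses exactly the lengths congruent to $2$ modulo $4$. Vojt\v{e}chovsk\'y \cite{V} proved Alexeev's conjecture that the missing lengths are eventually periodic with period $1$, $2$, or $4$, again from a quadratic threshold on. He proposed describing what happens below that threshold as a more ambitious project.

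These theorems compare a rainbow cycle with lengths much smaller than its own. We treat all smaller lengths, including those comparable to its own, where exact forcing is known to fail. Our main result is an approximate pancyclicity theorem: in every coloring, the ratio of consecutive lengths of rainbow cycles tends to $1$. The argument of \cite{BPV} bounds this ratio only by $2$. The closest result in spirit is an uncolored one. Gir\~ao, Kittipassorn, and Narayanan \cite{GKN} showed that an $m$-vertex Hamiltonian graph of minimum degree at least $3$ has a second cycle of length $m-O(m^{4/5})$.

In our setting such a power saving is impossible. We show that a rainbow $m$-cycle places no restriction at all on the $\Omega(m/\log m)$ lengths immediately below $m$. The two results together determine the largest gap up to the exponent of the logarithm.

Section~\ref{s:prelim} sets up a language for modifying a rainbow cycle, and Section~\ref{s:main} states the results. The construction comes next, in Section~\ref{s:examples}, because it shows what any proof of the upper bound has to overcome. Section~\ref{s:build} reduces the main theorem to a statement about short intervals of the cycle, and Section~\ref{s:proof} proves that statement by induction on the scale. Section~\ref{s:further} lists what remains open.

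\section{Preliminaries}\label{s:prelim}

A \emph{coloring} is an arbitrary edge-coloring of a complete graph. Following \cite{BPV}, its \emph{spectrum} is the set of $n\ge2$ for which it has no rainbow $n$-cycle.

Fix a rainbow cycle $C=(0,1,\dots,m-1)$, identify $m$ with $0$, and discard all other vertices. As in \cite{A}, we name each color of $C$ after the edge of $C$ that carries it. We may assume that there are no other colors, since merging colors creates no new rainbow cycle. From now on \emph{edge} means an edge of $C$, and the remaining pairs are \emph{chords}. Thus the color of a chord is an edge, and a rainbow cycle that contains the chord must omit that edge.

An \emph{interval} $[x,y]$ is the path $x,x+1,\dots,y$, where $0\le x$ and $x+2\le y\le m$. All our intervals will be much shorter than $C$. We write $\col(I)$ for the color of the chord joining the ends of $I$. We use two operations.
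\begin{itemize}
\item The \emph{bypass} of an interval deletes its edges and adds the chord joining its ends. Its \emph{span} is the interval.
\item For $x<x'<y<y'$, the \emph{crossover} of the intervals $[x,x']$ and $[y,y']$ deletes their edges and adds the chords $xy$ and $x'y'$. Its \emph{span} is $[x,y']$, and its \emph{middle} is the path from $x'$ to $y$.
\end{itemize}
The crossover is a form of the familiar $2$-opt move \cite{Cr}; it reverses the middle.

\begin{definition*}
A \emph{detour} is a set of operations whose deleted intervals are pairwise edge-disjoint, such that for any two crossovers, either the spans are edge-disjoint or one span lies in the middle of the other.

A detour \emph{ends at $f$} if its chords have distinct colors and $f$ is the only one of these colors that is not a deleted edge. It \emph{leads from $e$ to $f$} if $e$ and the colors of its chords are distinct, and $f$ is the only one of them that is not a deleted edge. The empty detour leads from $e$ to $e$.
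\end{definition*}

Applying a nonempty detour to $C$ gives a shorter cycle, and the loss in length is at most the number of deleted edges. This cycle is rainbow if the chords have distinct colors, all of which are deleted edges. It helps to think of the color of a chord as a \emph{request} to delete an edge.

Detours can be concatenated. Suppose that $D_1$ leads from $e$ to $f$, that $D_2$ leads from $f$ to $g$, and that $D_1\cup D_2$ is a detour. If $D_1$ does not delete $g$, then $D_1\cup D_2$ leads from $e$ to $g$.

\section{The Question and the Main Result}\label{s:main}

The problem of \cite{BPV} is to characterize the spectra. We consider the following two aspects of it.

\begin{question}
How far apart can consecutive lengths of rainbow cycles be? Which sets of lengths can be missing just below the length of a rainbow cycle?
\end{question}

\begin{theorem}\label{t:main}
For all sufficiently large $m$, every coloring with a rainbow $m$-cycle has a rainbow cycle of length between $m-O\bigl(m/(\log m)^{1/22}\bigr)$ and $m-1$. The implied constant is absolute.
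\end{theorem}

\begin{corollary}\label{c:approx}
If a coloring has a rainbow cycle of length at least $n$, then it has one of length between $n$ and $n+O\bigl(n/(\log n)^{1/22}\bigr)$.
\end{corollary}

\begin{proof}
Let $m\ge n$ be the least length of a rainbow cycle that is at least $n$. If $m$ is large, the cycle given by Theorem~\ref{t:main} has length less than $n$. Hence $m-n=O(m/(\log m)^{1/22})$, and the bound follows.
\end{proof}

\begin{theorem}\label{t:free}
Let $m\ge3$, and let $N$ be any set of integers $n$ with $m-m/(64\log_2m)\le n<m$. There is a coloring of $K_m$ whose rainbow cycles have exactly the lengths in $\{3,\dots,m\}\setminus N$.
\end{theorem}

Taking $N$ as large as possible shows that the error terms in Theorem~\ref{t:main} and Corollary~\ref{c:approx} cannot be smaller than $m/\log m$ and $n/\log n$ in order of magnitude. Theorem~\ref{t:free} also shows that the colorings of $K_m$ have $2^{\Omega(m/\log m)}$ different spectra, out of at most $2^m$ candidates.

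\section{Colorings with Prescribed Gaps}\label{s:examples}

In the following coloring, a chord that skips a stretch of $C$ requests the first of certain special edges beyond it. The requests are forced to travel through the whole construction.

\begin{proof}[Proof of Theorem~\ref{t:free}]
If $m<136$, then $N$ is empty and we give every pair its own color. Otherwise let $k\ge1$ be maximal with $2^k(8k+9)\le m/4$. Then $2^k\le m/36$ and
\[
2^k>\frac m{64k+136}>\frac m{64\log_2m}.
\]

\emph{The coloring.} Give the edges of $C$ distinct colors. There will be $2^k$ \emph{special} edges $s_1,\dots,s_{2^k}$, in this order along $C$; put $s_{2^k+1}=s_1$. A \emph{block of level $j$} is a set $\{s_{i2^j+1},\dots,s_{(i+1)2^j}\}$. The block of level $k$ is the \emph{root}.

Each block has a \emph{territory}, which is a path in $C$. At level $0$ it consists of the special edge with a \emph{margin} of $4$ edges on each side. At level $j\ge1$ it consists of the territories of the two halves of the block, placed end to end, with a margin of $2^{j+2}$ edges on each side. It therefore has $2^j(8j+9)$ edges, and the territory $T$ of the root has at most $m/4$.

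The \emph{arc} of a chord is the shorter path in $C$ between its ends, with ties broken arbitrarily. The chord \emph{covers} the edges of its arc. A chord that covers no special edge gets color $s_1$. Any other chord is assigned to the smallest block whose territory contains its arc, or to the root if there is none. Its color is the special edge that follows this block.

Finally, for $1\le d<m/2-1$, let $P_d$ be the chord whose arc consists of $s_1$ and the $d$ edges preceding it. It covers no other special edge. Whenever $m-d\notin N$, we recolor $P_d$ with $s_1$ and no longer regard it as assigned to a block.

\emph{The lengths outside $N$ occur.} A recolored chord $P_d$, together with the edges it does not cover, is a rainbow $(m-d)$-cycle. For $3\le n\le m/2+1$, take a path with $n$ vertices that is edge-disjoint from $T$. The chord closing it has color $s_1$, so we obtain a rainbow $n$-cycle.

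\emph{The lengths in $N$ do not occur.} Let $H\ne C$ be a rainbow cycle. We show that either $H$ is one of the $(m-d)$-cycles above or it has length at most $m-2^k$. Replacing the chords of $H$ by their arcs gives a closed walk in $C$, and this walk traverses all edges with the same parity.

Suppose that the parity is even. Then every vertex of $H$ lies on the arc of one of its chords. At most one chord of $H$ has color $s_1$, and the arcs of the others lie in $T$. So $H$ has at most $3m/4+2\le m-2^k$ vertices.

Suppose that the parity is odd. Then every edge outside $H$ is covered by a chord of $H$, and an edge covered by exactly one chord of $H$ lies outside $H$. In particular, the color of each chord of $H$ is covered by a chord of $H$. A chord covering $s_i$ has color $s_j$ for some $j$ with $i<j\le 2^k+1$. Following the colors from any chord, we therefore reach a chord $P^*$ of color $s_1$ that covers a special edge. No other chord of $H$ has color $s_1$.

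If $P^*$ is a recolored chord $P_d$, it is the only chord of $H$. Indeed, another chord would have color $s_j$ with $1<j\le2^k$, and following the colors would lead to a chord of color $s_1$ covering a special edge other than $s_1$.

Otherwise every chord of $H$ is assigned to a block. Consider the maximal blocks among these. They partition the special edges, because $s_1$ is covered and so is the special edge following each of them. Their territories are edge-disjoint. It now suffices to show that for a maximal block $B$ of level $j$, the cycle $H$ misses at least $2^j$ inner vertices of the territory of $B$. Let $P$ be the unique chord of $H$ assigned to $B$. If $j=0$, no other chord covers an edge of the territory, so $H$ misses the inner vertices of the arc of $P$.

Let $j\ge1$, and let $B'$ and $B''$ be the first and second halves of $B$. No chord of $H$ is assigned to $B''$, since it would have the color of $P$. If $P$ covers no special edge of $B''$, then no chord of $H$ is assigned to $B'$ either. Such a chord would request the first edge of $B''$, and following the colors through $B''$ would produce a second chord with the color of $P$.

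In either case, $P$ covers a special edge in a half to which no chord of $H$ is assigned. The arc of $P$ leaves the territory of this half, so it contains a whole margin of that territory. No other chord of $H$ covers an edge of this margin. Hence $H$ misses its $2^{j+1}-1\ge2^j$ inner vertices.
\end{proof}

\section{Building up to the Main Result}\label{s:build}

Throughout this section and the next, $m$ is large and
\[
W=\lfloor(\log m)^{1/22}\rfloor,\qquad \Lambda=\lfloor m^{1/20}\rfloor .
\]
Call an interval \emph{short} if it has at most $\Lambda$ edges and each of its ends is either $m$ or an even number at most $m-2$. Two different such ends are at distance at least $2$.

We first put the edges in an order along which requests move forward. The only outside result we need is the following weak form of a theorem of Seymour.

\begin{claim}[Seymour \cite{S}]\label{c:seymour}
Let $k\ge1$. If every directed cycle of a $v$-vertex digraph has at least $v/k$ vertices, then some set of $O(k^2)$ vertices meets all directed cycles.
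\end{claim}

\begin{lemma}\label{l:order}
Either there is a rainbow cycle of length between $m-m/W$ and $m-1$, or there are a set $F$ of $O(m^{1/10}\log m)$ edges and a linear order on all edges with the following property. For every short interval $I$, either $\col(I)\in F$ or $\col(I)$ is later than every edge of $I$.
\end{lemma}

\begin{proof}
Form a digraph on the edges, with an arc from $e$ to $\col(I)$ whenever $I$ is a short interval containing $e$. If every directed cycle has more than $m/(\Lambda W)$ vertices, let $F$ be the set given by Claim~\ref{c:seymour}. Deleting the arcs that enter $F$ leaves an acyclic digraph, which we order topologically.

Otherwise take a shortest directed cycle $e_1,\dots,e_k$, with $e_i\in I_i$ and $\col(I_i)=e_{i+1}$. By minimality, $I_i$ contains no $e_j$ with $j\ne i$. So if the intervals are listed along $C$, only neighbors in the list can overlap. Add the $k$ chords and delete the edges that lie in exactly one interval.

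The result is a cycle, by the usual argument for a vine of chords \cite{D}. A maximal chain of overlapping intervals $[a_1,b_1],\dots,[a_j,b_j]$ is traversed by jumping from $a_1$ to $b_1$, walking back to $a_2$, jumping to $b_2$, and so on. The cycle is rainbow because every $e_i$ is deleted. The deleted part of each interval has at least two edges, so between $1$ and $k\Lambda\le m/W$ vertices are lost.
\end{proof}

We may assume that the second alternative holds, and we add the last $\Lambda$ edges of $C$ to $F$. For each $f\in F$, introduce a new color $f'$, called an \emph{exit}, and use it on all chords that had color $f$. Exits are placed after all edges in the order. We now have
\begin{equation}\label{e:forward}
\col(I)\text{ is later than every edge of }I\text{, for every short interval }I.
\end{equation}

For even $\ell$, an \emph{$\ell$-cell} is an interval $[i\ell,(i+1)\ell]$ with $(i+1)\ell\le m-2$. A detour \emph{uses} a cell if it deletes one of its edges.

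\begin{definition*}
Property $\mathsf P(\theta,\ell)$ is the following statement. For every set $Y$ of $\ell$-cells and every color $e$, there is a detour such that
\begin{itemize}
\item the span of each operation lies inside a single cell of $Y$;
\item it leads from $e$ to a color that is not earlier than $e$ and lies in no cell of $Y$;
\item it deletes at most $\theta\ell|Y|+\ell$ edges.
\end{itemize}
We call such a detour a \emph{run from $e$ through $Y$}. If $e$ lies in no cell of $Y$, we take it to be empty.
\end{definition*}

Property $\mathsf P(1,2)$ holds: keep bypassing the cell that contains the current request. By \eqref{e:forward}, the request never returns to a bypassed cell. The next lemma shows that it is enough to make $\theta$ small.

\begin{lemma}\label{l:close}
If $\mathsf P(\theta,\ell)$ holds with $\ell\le\Lambda/2$, then the original coloring has a rainbow cycle of length between $m-\theta m-O(m^{2/3})$ and $m-1$.
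\end{lemma}

\begin{proof}
Partition $C$ into $\ell$-cells and one final interval with at least $\ell$ and fewer than $2\ell$ edges. We call the final interval a cell too. Its edges belong to $F$, so no chord requests them. Order the cells by their latest edges, and cut this order into \emph{windows} of $\lceil\sqrt m\,\rceil$ cells, the last possibly smaller. The \emph{position} of a color is the cell containing it, or the color itself if it is an exit.

For each $f\in F$, put a token at the position of $f$. We process the windows in order, moving every token in the current window to a position beyond it. Tokens at the same position move together.

The \emph{plain path} from a cell bypasses that cell, then the cell containing the new request, and so on until it leaves the window. By \eqref{e:forward} it visits cells in increasing order. Two plain paths that share a cell have the same end.

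For an occupied cell $q_0$ of the window, define $q_1,q_2,\dots$ as follows, stopping at the first position beyond the window. Let $q_{j+1}$ be the position reached by a fixed run from $\col(q_0)$ through $\{q_1,\dots,q_j\}$. These positions are distinct and come after $q_0$. A \emph{route} from $q_0$ consists of a \emph{prefix} $q_0,\dots,q_{j-1}$, for some $j\ge0$, followed by the plain path from $q_j$, which is required to avoid the prefix. A nonempty prefix is realized by the bypass of $q_0$ and the run through $\{q_1,\dots,q_{j-1}\}$. The route is \emph{fast} if $q_j$ is already beyond the window.

If a route contains a cell $z$, it can be changed so as to end where the plain path from $z$ ends. When $z$ is in the prefix, we cut the prefix at its first cell on that plain path, and this shortens the prefix. Otherwise no change is needed.

We want one route from each occupied cell, such that routes sharing a cell have the same end. If the fast routes have this property, we use them. If not, call the window \emph{slow}. The change just described then gives a choice in which two routes have the same end. Among all such choices, take one of least total prefix length. If two of its routes shared a cell $z$ and had different ends, then $z$ would lie in one of the two prefixes. Changing both routes at $z$ would contradict minimality.

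Each slow window decreases the number of occupied positions, so there are at most $|F|$ slow windows. In the end the token of $f$ reaches an exit $\pi(f)'$, and its routes concatenate to a detour leading from $f$ to $\pi(f)'$. Choose a cycle of the map $\pi\colon F\to F$. The tokens on this cycle reach different exits, so their routes share no cell.

The union of their detours is a nonempty detour. When the exits are given back their original colors, its chords have distinct colors, all of which are deleted edges. We therefore obtain a rainbow cycle shorter than $C$. At most $\theta m+3\ell|F|(\sqrt m+1)$ edges are deleted in the windows that are not slow, and at most $2\ell|F|\lceil\sqrt m\,\rceil$ in the slow ones. The total is $\theta m+O(m^{2/3})$.
\end{proof}

\section{Proof of the Main Result}\label{s:proof}

It remains to show that $\theta$ can be decreased by passing to a larger scale.

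\begin{lemma}\label{l:step}
There is $\delta=\Omega(W^{-21})$, depending only on $W$ and with $1/\delta$ an integer, such that the following holds. If $1/W\le\theta\le1$ and $\ell/\delta\le\Lambda$, then $\mathsf P(\theta,\ell)$ implies $\mathsf P((1-\delta)\theta,\ell/\delta)$.
\end{lemma}

The saving comes from a crossover, which passes over a long stretch of $C$ without deleting it. The difficulty is that a crossover makes two requests instead of one. We will steer both into one small interval and meet them with a single bypass. If the steering fails, the failure itself lets us skip cells.

\begin{proof}
We use the parameters
\begin{gather*}
G=5W,\qquad V=WG,\qquad Q=3V,\qquad z=8W,\qquad \Gamma=zV,\qquad u=4\Gamma,\\
y_0=3Vu,\qquad y_1=4Vy_0,\qquad K=G(6Vy_1+1),\qquad M=4WK,\qquad \delta=\frac1{4MK}.
\end{gather*}
Thus $K=O(W^{10})$ and $1/\delta=O(W^{21})$.

From now on \emph{cell} means $\ell$-cell. Split the given set of $(\ell/\delta)$-cells into \emph{blocks} of $K$ consecutive cells, and split each block into \emph{groups} of $G$ consecutive cells. Let there be $N$ cells in all. List the blocks as $J_1,\dots,J_R$ in the order of their latest edges.

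The \emph{price} of a detour is the number of edges it deletes, divided by $\theta\ell$. Deleting a cell costs at most $W$, deleting a group costs at most $V$, and a run through $y$ cells costs at most $y+W$. We will lead the given color out of the blocks at price at most $(1-\delta)N+4MK$, with the span of each operation inside a block. This proves the lemma, since $4MK\theta\ell\le\ell/\delta$.

\medskip\emph{Steps.} We build the detour in steps, keeping track of the current request $e$ and an index $t$, initially $0$. Neither ever decreases. A cell is \emph{settled} if it lies in one of $J_1,\dots,J_t$ and all its edges are earlier than $e$. We maintain two conditions: every cell used so far is settled, and so is every cell of $J_1,\dots,J_{t-M}$.

If $t+2M>R$, we finish with a run through the at most $3MK$ unsettled cells. We will show that otherwise there is a step of price at most $3MK$ that either finishes or costs at least $1$ less than the number of cells it settles. If there are $k$ steps before the last one, their total price is at most
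\[
\min(N-k,\;3MKk)\le(1-\delta)N .
\]
The last step costs at most $4MK$, as required.

Consider one step. Call the blocks $J_{t+1},\dots,J_{t+2M}$ \emph{fresh}, and call the unsettled cells of $J_1,\dots,J_{t+2M}$ \emph{active}. Number the active cells $1,\dots,n$ in the order of their latest edges; here $n\le3MK$. For a color $f$, let $\rho(f)$ be the number of the active cell containing it, or $n+1$ if there is none. We say that $f$ \emph{follows} cell $i$ if it is later than all edges of that cell. In that case it follows cells $1,\dots,i$, and $\rho(f)>i$. The \emph{height} $h(A)$ of a union $A$ of active cells is the largest number of a cell in $A$. By \eqref{e:forward}, $\col(A)$ follows cell $h(A)$ when $A$ is an interval in a block.

Put $J=J_{t+M}$, $\tau=h(J)$, and $\sigma=\tau+M/2$. Then $n\ge\tau+M$, and every active cell numbered above $\tau-M$ lies in a fresh block. Apart from one bypass of a later block, every operation in this step has its span inside a single active cell or inside a fresh block. Hence the operations are compatible with those of earlier steps.

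A \emph{shortcut} is a detour of this kind that leads from $e$ to a color $f$ not earlier than $e$, uses only active cells numbered below $\rho(f)$, and has price at most $\min(\rho(f),\sigma)-4W$.

A shortcut can be completed to a step. If $\rho(f)\le n$, bypass the cell of $f$. If moreover $\rho(f)<\tau$, run through the cells $\rho(f)+1,\dots,\tau$, and bypass the cell of the resulting request if it is active. There are two possible outcomes.
\begin{itemize}
\item For some $b\ge\tau$, the request follows cell $b$, only cells numbered at most $b$ were used, and the price is less than $b$. We replace $t$ by $t+2M$, which settles cells $1,\dots,b$.
\item The request lies in no active cell, and the price is at most $\sigma$. If the request lies in no block, we have finished. Otherwise it lies in some $J_{t'}$ with $t'>t+2M$. We bypass $J_{t'}$ and replace $t$ by $t'$. This settles all $n$ active cells, at total price at most $\sigma+WK<n$.
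\end{itemize}
Both conditions on settled cells are preserved. So assume, for a contradiction, that there is no shortcut.

\begin{claim}\label{c:star}
Let $\lambda\le\tau$, and let $D$ be a detour of the above kind that ends at a color $f$. Suppose that
\begin{enumerate}
\item[(a)] $D$ uses at least $G$ cells numbered at most $\lambda$, and deletes all edges of each such cell that it uses;
\item[(b)] $f$ follows cell $\lambda$, and the other colors of $D$ lie in cells numbered above $\lambda$;
\item[(c)] $D$ uses only active cells numbered below $\rho(f)$.
\end{enumerate}
Then the price of $D$ exceeds $\min(\rho(f),\sigma)-\lambda$.
\end{claim}

\begin{proof}
Run from $e$ through the cells numbered at most $\lambda$ that $D$ does not use. The price is at most $\lambda-G+W=\lambda-4W$. Since this run is not a shortcut, it leads to an edge in a cell numbered at most $\lambda$. That edge is deleted by $D$. So the union of the run and $D$ leads from $e$ to $f$, and the inequality says that this union is not a shortcut either.
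\end{proof}

In every application below, condition (a) holds because $D$ deletes an interval containing $G$ cells numbered at most $\lambda$, and its runs use only cells numbered above $\lambda$. Conditions (b) and (c) follow from \eqref{e:forward} and the stated ranges of the runs.

Let $A\subseteq J$ be an interval made of groups. Write $|A|$ for its number of cells and $\lambda(A)$ for the $G$th smallest number of a cell in $A$. Apply Claim~\ref{c:star} to the bypass of $A$. Since $W|A|\le M/4$, we get
\begin{equation}\label{e:jump}
h(A)<\rho(\col(A))<\lambda(A)+W|A| .
\end{equation}
In particular,
\begin{equation}\label{e:flat}
\text{fewer than $G$ cells of $A$ are numbered at most }h(A)-W|A| .
\end{equation}

\medskip\emph{Choosing the crossover.} Let $A_0$ be the group of $J$ of least height, and let $\lambda_0$ be its height. By \eqref{e:jump} we have $\lambda_0\ge\lambda(J)>\tau-M$. So every active cell numbered above $\lambda_0$ lies in a fresh block. On one side of $A_0$ there are at least $3Vy_1$ groups of $J$. Call the first $3Vy_1$ of them $A_1,A_2,\dots$, moving away from $A_0$, and put
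\[
\mu(y)=h(A_1\cup\dots\cup A_y),\qquad
L_y=\col(A_0\cup\dots\cup A_y),\qquad
R_y=\col(A_1\cup\dots\cup A_y).
\]
Different groups have different heights, so $\mu(y)\ge\lambda_0+y$. By \eqref{e:jump}, the colors $L_y$ and $R_y$ lie in active cells numbered above $\mu(y)$. Write $h(L_y)$ and $h(R_y)$ for the heights of the groups containing them. We claim that
\begin{equation}\label{e:heights}
\lambda_0+y\le\mu(y)<h(L_y),\,h(R_y)<\lambda_0+V(y+3).
\end{equation}
For the upper bound on $h(L_y)$, apply Claim~\ref{c:star} with $\lambda=\lambda_0$ to the bypasses of $A_0\cup\dots\cup A_y$ and of the group containing $L_y$. Their price is at most $V(y+2)$. For $R_y$, do the same with $\lambda=h(A_1)$ and price at most $V(y+1)$; here $h(A_1)<\lambda_0+2V$ by \eqref{e:jump}. In both cases $\lambda_0+V(y+3)<\sigma$, so the minimum in the claim is $\rho(f)$.

Suppose that for every multiple $y$ of $u$ with $y_0\le y<y_1$, both $h(L_y)$ and $h(L_{y+u})$ differ from $h(R_{y+2u})$ by less than $\Gamma$. Then $h(L_{y+u})<h(L_y)+u/2$ for all these $y$. Hence
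\[
h(L_{y_1})<\lambda_0+V(y_0+3)+y_1/2\le\lambda_0+y_1,
\]
contrary to \eqref{e:heights}. We can therefore fix $y\ge y_0$ and $y'\le y_1+u$ with $u\le y'-y\le2u$ such that $h(L_y)$ and $h(R_{y'})$ differ by at least $\Gamma$.

Let $B=A_{y+1}\cup\dots\cup A_{y'}$. The crossover of $A_0$ and $B$ has chords of colors $L_y$ and $R_{y'}$. Let $X$ and $X'$ be the groups containing these two colors, named so that their heights $p=h(X)$ and $b=h(X')$ satisfy $p<b$. By \eqref{e:heights},
\begin{equation}\label{e:pb}
\lambda_0+y_0<p\le b-\Gamma,\qquad \mu(y')<b<\lambda_0+2Vy_1 .
\end{equation}

\medskip\emph{Choosing the meeting place.} Consider the intervals formed by $z$ consecutive groups among $A_1,A_2,\dots$. Each has $zG\ge2Q+2G$ cells, and $W\cdot zG=\Gamma$. Some $A_i$ has height at least $\lambda_0+3Vy_1\ge b+\Gamma$; in particular $b<\tau$. By \eqref{e:flat}, one of our intervals containing this $A_i$ has at least $Q$ cells numbered above $b$. Let $Z_0$ be the first of our intervals with at least $Q$ such cells.

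The groups $A_1,\dots,A_{y'}$ have no cells numbered above $b$, and $z\le u$. So $Z_0$ begins after $A_y$ and ends after $A_{y'}$. By its choice, it has fewer than $Q+G$ cells numbered above $b$. By \eqref{e:flat} and \eqref{e:pb}, it has fewer than $G$ cells numbered at most $p$. Thus $Z_0$ does not contain $X$, and it has at least $Q$ cells numbered in $(p,b]$.

Let $Z$ be the interval formed by the groups of $Z_0$ outside $B$. Then $B\cup Z$ has at least $Q$ cells numbered in $(p,b]$, and $Z$ has at least $Q$ cells numbered above $b$.

\medskip\emph{Moving the lower request.} If $X\subseteq B$, the crossover itself meets the request in $X$. Otherwise, bypass $X$ and run from $\col(X)$ through the cells numbered in $(p,b]$ that are outside $B\cup Z\cup X'$. This detour has price at most $(b-p-Q)+V+W$, and it ends at a color $g$ that follows cell $p$.

If $\rho(g)>b$, this contradicts Claim~\ref{c:star} with $\lambda=p$. If $g$ lies in $X'$, add the bypass of $X'$. The price is still at most $b-p$, because $Q\ge2V+W$, and the final color follows cell $b$. This gives the same contradiction. Hence $g$ lies in $B\cup Z$, outside $X'$, in a cell numbered at most $b$.

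The crossover, the bypasses of $X$, $X'$, and $Z$, and the additive terms of two runs together cost at most
\begin{equation}\label{e:overhead}
V(2u+1)+2V+zV+2W\le y_0 .
\end{equation}

Suppose that $X\subseteq B$ or that $g$ lies in $B$. Take the crossover, the detour just constructed (if any), and the bypass of $X'$. Their union ends at $\col(X')$ and uses only cells numbered at most $b$. By \eqref{e:overhead} and \eqref{e:pb}, its price is at most $b-p+y_0<b-\lambda_0$. This contradicts Claim~\ref{c:star} with $\lambda=\lambda_0$. So $g$ lies in $Z$.

\medskip\emph{Moving the upper request.} If $X'\subseteq Z$, the request in $X'$ already lies in $Z$, and it differs from $g$. Otherwise, bypass $X'$ and run from $\col(X')$ through the cells numbered in $(b,h(Z)]$ that are outside $Z$. This detour has price at most $(h(Z)-b-Q)+V+W<h(Z)-b$. By Claim~\ref{c:star} with $\lambda=b$, it ends in a cell numbered at most $h(Z)$. So it ends in a cell of $Z$ numbered above $b$, and again at an edge different from $g$.

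Both outstanding requests now lie in $Z$. Take the crossover, the detours that moved the two requests, and the bypass of $Z$. Their union ends at $\col(Z)$ and uses only cells numbered at most $h(Z)$. Its price is at most
\[
h(Z)-p+y_0<h(Z)-\lambda_0 .
\]
Since $h(Z)\le\tau$, this contradicts Claim~\ref{c:star} with $\lambda=\lambda_0$. A shortcut therefore exists, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If the first alternative of Lemma~\ref{l:order} holds, we are done. Otherwise start from $\mathsf P(1,2)$ and apply Lemma~\ref{l:step} until $\theta<1/W$. This takes at most $\delta^{-1}\log W+1$ applications. Every scale that occurs is therefore at most
\[
2\,\delta^{-(\delta^{-1}\log W+1)}=\exp\bigl(O(W^{21}\log^2W)\bigr)=m^{o(1)},
\]
which is less than $\Lambda/2$ for large $m$. Lemma~\ref{l:close} now gives a rainbow cycle of length between $m-O(m/W)$ and $m-1$.
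\end{proof}

\section{Further Directions}\label{s:further}

Our bounds on the largest gap differ in the exponent of the logarithm. We have not tried to optimize the exponent $1/22$, and we expect the construction to give the right order.

\begin{conjecture*}
For large $m$, every coloring with a rainbow $m$-cycle has a rainbow cycle of length between $m-O(m/\log m)$ and $m-1$.
\end{conjecture*}

Theorem~\ref{t:main} rules out a long interval of missing lengths. It does not rule out a scattered set, such as the residue classes in the examples of \cite{A,BPV}. Our results thus stop short of a characterization of all spectra, and they suggest a counting version of that problem.

\begin{problem}
Do the colorings of $K_m$ have only $2^{o(m)}$ different spectra?
\end{problem}

Our method does not produce a cycle of a prescribed length. In particular it does not settle Alexeev's problem \cite{A} of finding all pairs for which a rainbow $m$-cycle forces a rainbow $n$-cycle. Theorem~\ref{t:free} shows that no pair with $0<m-n\le m/(64\log_2m)$ has this property.

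\begin{problem}
For large $m$ and $n$ in given residue classes modulo $4$, for which ratios $m/n$ does a rainbow $m$-cycle force a rainbow $n$-cycle?
\end{problem}

\end{document}
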